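\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=$(\alph*)$, leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\TC}{{\rm TC}^0}
\newcommand{\NC}{{\rm NC}^1}
\newcommand{\ACC}{{\rm ACC}^0}
\newcommand{\BIT}{{\rm BIT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Count}{{\bf Count}_2}
\newcommand{\Maj}{({\bf FO}+{\bf MOD}+\widehat{\bf MAJ})_2}

\title{Twin-width and the regular languages of threshold circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

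\begin{abstract}
Regular languages with a solvable syntactic monoid have threshold circuits of constant depth and polynomial size, and it is conjectured that no other regular language does. The corresponding lower bound is known for two-variable majority logic with regular numerical predicates. We prove the conjecture for all circuits of twin-width $n^{o(1)}$, even with arbitrary symmetric gates and size $2^{n^{o(1)}}$. As a consequence, the regular languages of two-variable majority logic remain solvable in the presence of all monadic predicates, all monotone binary predicates, and $\BIT$. We then classify the hereditary classes of built-in ordered graphs. With polynomial padding, the logic defines no non-solvable regular language if the class has bounded twin-width, and it defines all of $\TC$ otherwise. Extending our lower bound from twin-width $n^{o(1)}$ to $n^\varepsilon$, for some fixed $\varepsilon>0$, would separate $\TC$ from $\NC$.
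\end{abstract}

\section{Introduction}

The circuit complexity of a regular language depends on the groups in its syntactic monoid. If all of them are solvable, the language belongs to $\ACC$~\cite{BT88}. Otherwise it is complete for $\NC$~\cite{Bar89,BCST92}. Majority gates are not expected to move this boundary: conjecturally, the regular languages in $\TC$ are exactly the solvable ones. Since this is equivalent to $\TC\neq\NC$, one asks for which parts of $\TC$ it can be proved.

Logic on words offers a natural way of cutting out such parts. The class $\TC$ corresponds to first-order logic with majority quantifiers and arbitrary numerical predicates, and its uniform version to the predicates $<$ and $\BIT$~\cite{BIS90}. With modular quantifiers in place of majority, non-solvable regular languages are undefinable from the order and arbitrary monadic predicates~\cite{Str01}, and also from order and addition~\cite{RS07}. Much less is known when majority is present. The main result is due to Behle, Krebs and Reifferscheid~\cite{BKR09}. It concerns formulas with two variables, which correspond to circuits of linear size~\cite{BKM13}, and it states that non-solvable groups are out of reach when all numerical predicates are \emph{regular}. We know of no extension to arbitrary monadic predicates or to $\BIT$.

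In this paper we determine how far such a lower bound extends, in terms of the \emph{twin-width}~\cite{TW1} of the wiring. We prove that a regular language has constant-depth circuits with symmetric gates, size $2^{n^{o(1)}}$ and twin-width $n^{o(1)}$ if and only if it is solvable (Theorem~\ref{t:circuits}). No uniformity is assumed. This extends the theorem of~\cite{BKR09} to all monadic predicates, all monotone binary predicates, $\BIT$, and arbitrary counting quantifiers, used simultaneously (Corollary~\ref{c:examples}). For hereditary classes of built-in ordered graphs we obtain a dichotomy: with polynomial padding, either the lower bound holds or the logic already captures $\TC$ (Theorem~\ref{t:dichotomy}). We do not separate $\TC$ from $\NC$, and the case of two variables with arbitrary predicates remains open.

Our lower bound is of a different kind from that of Impagliazzo, Paturi and Saks~\cite{IPS97}, which restricts the number of wires to be nearly linear and already applies to parity. It also differs from the separation in~\cite{LMSV01} of majority logic with order from $\TC$, which uses non-regular languages. As in~\cite{BKR09}, we neutralize one layer at a time by substituting words for letters. The new point is how to do so when the wiring is not invariant under substitution. We fix in advance a tree of nested regions, each of which communicates with its exterior through few linear forms, and we choose the substitutions so that these forms become constant. The regions are reminiscent of the \emph{insulators} of~\cite{DMT24}, although no result of that paper is used.

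Section~\ref{s:prelim} collects the background. In Section~\ref{s:networks} we introduce \emph{counting networks}, which cover both circuits and formulas, together with a relaxation of twin-width. The regions, called \emph{shields}, are constructed in Section~\ref{s:shields}. Section~\ref{s:main} contains the substitution argument and our main result, Theorem~\ref{t:main}. We apply it to circuits in Section~\ref{s:circuits} and to logic on words in Section~\ref{s:logic}. Concrete predicates are treated in Section~\ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

We refer to~\cite{Str94} for background on automata, circuits and logic. We write $[n]=\{1,\dots,n\}$. Logarithms are in base two, ranks are taken over $\mathbb Q$, and circuit classes are non-uniform.

\subsection{Regular languages}

A regular language is \emph{solvable} if every group contained in its syntactic monoid is solvable. By the Krohn--Rhodes Theorem~\cite{KR65}, such a language is recognized by a cascade of counters and flip-flops. A \emph{counter} has state set $\Z/p\Z$, and each letter adds a constant to the state. A \emph{flip-flop} has two states, and each letter either leaves the state unchanged or resets it to a fixed value. In a \emph{cascade}, the letter read by each automaton is a function of the input letter and of the current states of the preceding automata.

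A group is \emph{perfect} if it is generated by its commutators. The following fact is standard.

\begin{lemma}\label{l:words}
Let $L$ be a non-solvable regular language. There are a non-trivial finite perfect group $G$, words $x,y$, and words $u_g$ $(g\in G)$ of a common length $\lambda\ge1$, such that membership of $xu_{g_1}\cdots u_{g_m}y$ in $L$, for $m\ge1$, is a non-constant function of $g_1\cdots g_m$.
\end{lemma}
\begin{proof}
Let $G$ be the last term of the derived series of a non-solvable group in the syntactic monoid. Choose a non-empty word $z$ whose image is the identity of $G$, and put $q=|z|\,|G|$. If $u$ and $v$ have images $g,h\in G$, then $u^{q-1}v^{q-1}uv$ has image $g^{-1}h^{-1}gh$ and length divisible by $|z|$. So every $g\in G$ is the image of a word $u_g$ of length divisible by $|z|$. We make these lengths equal and positive by appending copies of $z$. Finally, we take a context $(x,y)$ that distinguishes two elements of $G$.
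\end{proof}

\subsection{Twin-width}

A \emph{wiring} is a finite set $V$ with binary relations $E_1,\dots,E_c$, which we identify with $0/1$-matrices. Two disjoint subsets $X,Y$ are \emph{homogeneous} if each $E_a$ is constant on $X\times Y$ and on $Y\times X$. A \emph{merge sequence} is a sequence of partitions of $V$ that leads from the partition into singletons to $\{V\}$ by merging two parts at each step. The \emph{twin-width} is the least $d$ for which there is a merge sequence in which, at all times, each part fails to be homogeneous with at most $d$ other parts.

An \emph{ordered graph} is a wiring consisting of a linear order and the edge relation of a graph. A class of ordered graphs is \emph{hereditary} if it is closed under induced substructures.

\begin{theorem}[\cite{TW4}]\label{t:patterns}
Let $\cC$ be a hereditary class of ordered graphs of unbounded twin-width. There is a relation $R\in\{=,\neq,\le,\ge\}$ with the following property. For every $m$ and every permutation $\sigma$ of $[m]$, some graph in $\cC$ consists of two disjoint intervals $u_1<\dots<u_m$ and $u'_1<\dots<u'_m$, where $u_i$ is adjacent to $u'_j$ if and only if $i\mathrel R\sigma(j)$.
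\end{theorem}

The main theorem of~\cite{TW4} states that $\cC$ contains one of $25$ explicit classes. Of these, $24$ have the above property by definition, up to renumbering. The last one consists of the inversion graphs of all permutations. For it, we take $R$ to be $\ge$ and use the permutation $2,4,\dots,2m,\,2\sigma(1)-1,\dots,2\sigma(m)-1$.

\subsection{Circuits}

A \emph{circuit} over an alphabet $A$ has input nodes $v_1,\dots,v_n$, each holding a letter, and two kinds of gates. A \emph{literal} has a single predecessor, which is an input node, and tests a property of its letter. A \emph{symmetric gate} has gates as predecessors and computes an arbitrary function of the number of those that are true. Boolean, modular and threshold gates are symmetric. The \emph{size} is the number of nodes. The class $\TC$ is given by circuits of constant depth and polynomial size built from literals and threshold gates.

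The \emph{wiring of a circuit} consists of the pairs $(v,u)$ such that $u$ is a predecessor of $v$, together with the \emph{input successor} relation $\{(v_{i+1},v_i)\mid i<n\}$. The twin-width of a circuit is that of its wiring.

\subsection{Logic on words}

We consider formulas with two variables $x,y$, which may be quantified repeatedly. Atomic formulas are built from equality, letter predicates ${\sf P}_a$, and monadic or binary \emph{numerical predicates}. The latter are subsets of $[n]$ or $[n]^2$ that may depend arbitrarily on the length $n$.

A \emph{counting quantifier} is any function $Q\colon\N^t\to\{0,1\}$. The formula $Qy\,(\phi_1,\dots,\phi_t)$ holds when $Q(\#\phi_1,\dots,\#\phi_t)=1$, where $\#\phi_j$ is the number of positions $y$ satisfying $\phi_j$. We denote by $\Count$ the two-variable logic with all counting quantifiers. Its fragment $\Maj$, studied in~\cite{BKR09}, has existential and modular quantifiers and the \emph{extended majority} quantifiers, which test whether $\sum_j\#\phi_j>tn/2$. Applying the latter to $(\phi,\neg\psi)$ expresses $\#\phi>\#\psi$.

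\section{Counting networks}\label{s:networks}

In this section we set up the model to which the lower bound applies. We first relax twin-width, so that relations of small rank can be added at little cost.

\subsection{The width of a wiring}

For $X,Y\subseteq V$, let $\rk(X,Y)$ be the largest rank among the submatrices $E_a[X,Y]$ and $E_a[Y,X]$, for $a\in[c]$. This function is symmetric, and it is monotone and subadditive in each argument.

\begin{definition}
A partition of $V$ is \emph{$d$-local} if there is a graph of maximum degree at most $d$ on its parts such that $\rk(X,V\setminus X^+)\le d$ for every part $X$. Here $X^+$ is the union of $X$ and its neighbours. The \emph{width} of a wiring is the least $d\ge2$ for which some merge sequence consists of $d$-local partitions.
\end{definition}

\begin{lemma}\label{l:width}
Let $d\ge2$.
\begin{enumerate}
\item A wiring of twin-width at most $d$ has width at most $d$. If one of its relations is a linear order, the width remains at most $d$ after adding the successor relations of any subsets of $V$.
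\item Adding a relation of rank $t$ to a wiring of width $d$ gives width at most $\max(d,t)$.
\item If $E_1,\dots,E_c$ have width $d$, then adding any Boolean combinations of these relations, their converses and equality gives width at most $(d+1)^{2c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$, join the parts that are not homogeneous. If $v\notin X^+$, then the row and the column of $v$ in each $E_a$ are constant on $X$, so $\rk(X,V\setminus X^+)\le1$. Given a linear order, such a $v$ lies above or below all of $X$. Hence the successor relation of a subset has at most one pair going from $X$ to $V\setminus X^+$, and at most one in the other direction.

Part $(b)$ is immediate. For $(c)$, note that equality is false between $X$ and $V\setminus X^+$. There, a Boolean combination is a multilinear polynomial, under the entrywise product, in $2c$ matrices of rank at most $d$. A monomial of degree $j$ has rank at most $d^j$, so the total rank is at most $(d+1)^{2c}$.
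\end{proof}

\subsection{Networks}

\begin{definition}
A \emph{counting network} over $A$, of \emph{depth} $D\ge1$ and \emph{message bound} $B\ge1$, consists of a wiring with distinct input vertices $v_1,\dots,v_n$ and an output vertex $o$. On input $w\in A^n$, each vertex $v$ goes through states $s_0(v),\dots,s_D(v)$ as follows.
\begin{itemize}
\item The state $s_0(v_i)$ is a function of $w_i$. The other initial states are constant.
\item For $\ell<D$, each vertex $u$ emits a message $\mu_\ell(u)\in\{0,\dots,B\}$, which is a function of $s_\ell(u)$.
\item The state $s_{\ell+1}(v)$ is a function of $s_\ell(v)$ and of the $c$ sums $\sum_u E_a(v,u)\,\mu_\ell(u)$.
\end{itemize}
Acceptance is determined by $s_D(o)$. All these functions are arbitrary and may depend on the vertex and on $\ell$.
\end{definition}

A circuit of depth $D$ is a network of depth $D$ on its own wiring, with $B=|A|$. Indeed, input nodes emit the number of their letter, and each gate emits its value as soon as its predecessors have emitted theirs.

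\section{Shields}\label{s:shields}

Throughout this section we fix a wiring of width at most $d$, where $d\ge2$, and an integer $D\ge1$. We put
\[K=d^{\,2D+2}.\]

\begin{definition}
A \emph{$k$-shield} is a chain $Z=(Z_0\subseteq\dots\subseteq Z_D)$ of subsets of $V$ such that
\[\rk(Z_\ell,V\setminus Z_{\ell+1})\le k\qquad\text{for all }\ell<D.\]
\end{definition}

Thus, along each relation, whatever $Z_\ell$ sends to the exterior of $Z_{\ell+1}$ is determined by $k$ linear forms in its messages.

Local partitions give rise to such chains. Let $X$ be a part of a $d$-local partition, and let $X_\rho$ be the union of the parts at distance at most $\rho$ from $X$ in the associated graph. There are at most $d^{\rho+1}$ such parts, and their neighbours lie in $X_{\rho+1}$. By subadditivity, for $\rho\le2D$,
\begin{equation}\label{e:ball}
X_\rho\text{ is a union of at most $K$ parts,}\qquad \rk(X_\rho,V\setminus X_{\rho+1})\le K .
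\end{equation}
We now show that a shield can be split into many disjoint ones, in a way compatible with any prescribed order on the inputs.

\begin{proposition}\label{p:split}
Let $Z$ be a $k$-shield, let $r,m\ge1$, and let $I\subseteq Z_0$ be a linearly ordered set with $2Kr^2m$ elements. There are subsets $I_1<\dots<I_r$ of $I$, each of size $m$, and $(k+rK)$-shields $Z^1,\dots,Z^r$ such that
\begin{enumerate}
\item $I_i\subseteq Z^i_0$ and $Z^i_\ell\subseteq Z_\ell$, for all $i$ and $\ell$;
\item the sets $Z^1_D,\dots,Z^r_D$ are pairwise disjoint.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a merge sequence of $d$-local partitions, and cut $I$ into $r$ consecutive blocks of size $2Krm$. We perform $r$ steps. Each step \emph{serves} one block and deletes at most $2Km$ elements from each block not yet served. In particular, an unserved block always has at least $m$ elements left.

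At step $j$, take the first partition in the sequence in which some part $X^j$ contains at least $m$ remaining elements of an unserved block. There is one, since the last partition qualifies. If this is the $i$-th block, we serve it by taking for $I_i$ any $m$ of these elements. Each part of the chosen partition is a singleton or a union of at most two parts of the preceding partition. It therefore contains at most $2m$ remaining elements of each unserved block. We delete from these blocks all elements of $X^j_{2D}$, computed in the chosen partition. By~\eqref{e:ball}, each block loses at most $2Km$ elements. Finally, we set
\[Z^i_\ell=(Z_\ell\cap X^j_\ell)\setminus\bigcup_{h<j}X^h_{2D-\ell}\qquad(0\le\ell\le D).\]

These sets increase with $\ell$. The elements of $I_i$ lie in $Z_0\cap X^j$ and survived the earlier deletions, which gives $(a)$. The set $Z^i_D$ is contained in $X^j_D$ and avoids $X^h_D$ for $h<j$, which gives $(b)$.

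For $\ell<D$, the complement of $Z^i_{\ell+1}$ is the union of the sets
\[V\setminus Z_{\ell+1},\qquad V\setminus X^j_{\ell+1},\qquad X^h_{2D-\ell-1}\quad(h<j).\]
The set $Z^i_\ell$ is contained in $Z_\ell$, in $X^j_\ell$, and in each $V\setminus X^h_{2D-\ell}$. By~\eqref{e:ball} and the symmetry of $\rk$, its ranks against the displayed sets are at most $k$, $K$ and $K$, respectively. Hence $\rk(Z^i_\ell,V\setminus Z^i_{\ell+1})\le k+jK\le k+rK$.
\end{proof}

\section{Substitution and the lower bound}\label{s:main}

In this section $G$ is a non-trivial finite perfect group. We first show that a few additive statistics of a long word over $G$ can be fixed without constraining its product. We then apply this to every shield of a tree built with Proposition~\ref{p:split}.

\subsection{Fixing sums}

The proof of the next lemma is a variant of the usual Fourier argument for random walks on finite groups~\cite{Dia88}.

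\begin{lemma}\label{l:sums}
There is a constant $C_G\ge1$ with the following property. Let $f_1,\dots,f_r\colon G\to\Z^k$ be any maps such that $F(g_1,\dots,g_r)=\sum_j f_j(g_j)$ takes at most $S$ values. If $r\ge C_G\log(2S)$, then there is a value $s$ such that
\[\{g_1\cdots g_r\mid F(g_1,\dots,g_r)=s\}=G.\]
\end{lemma}
\begin{proof}
Let $\rho$ be a non-trivial irreducible unitary representation of $G$. As $G$ is perfect, its dimension $d_\rho$ is at least two. For complex numbers $z_g$ of modulus one, the operator $|G|^{-1}\sum_g z_g\rho(g)$ has norm less than one. Indeed, otherwise there would be a unit vector $\xi$ for which all the vectors $z_g\rho(g)\xi$ coincide, and $\xi$ would span an invariant line. By compactness, these norms are bounded by some $\theta\in(0,1)$ depending only on $G$.

Choose $g_1,\dots,g_r$ independently and uniformly, and let $s$ be a most likely value of $F$. Then
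\[\mathbb E\big[{\bf 1}_{F=s}\,\rho(g_1\cdots g_r)\big]=\int_{[0,1]^k}e^{-2\pi i\langle\alpha,s\rangle}\prod_{j=1}^r\mathbb E\big[e^{2\pi i\langle\alpha,f_j(g_j)\rangle}\rho(g_j)\big]\,d\alpha\]
has norm at most $\theta^r$. By Fourier inversion on $G$, for every $g\in G$,
\[|G|\cdot\Pr[F=s\text{ and }g_1\cdots g_r=g]\ \ge\ \Pr[F=s]-\sum_{\rho\ne1}d_\rho^2\,\theta^r\ \ge\ \frac1S-|G|\,\theta^r .\]
This is positive whenever $r\ge C_G\log(2S)$, provided $C_G\log(1/\theta)>\log|G|$.
\end{proof}

\subsection{Eliminating the layers}

We can now prove our main result.

\begin{theorem}\label{t:main}
Consider a counting network over the alphabet $G$ with $n$ inputs, $N$ vertices, $c\ge1$ relations, width $d$, depth $D$ and message bound $B$. If acceptance is a non-constant function of the product of the inputs, then
\[n\le\big(C\,c\,d^{\,2D+2}\log(2NB)\big)^{D(D+1)},\]
where $C$ depends only on $G$.
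\end{theorem}
\begin{proof}
Put $K=d^{2D+2}$, $\Lambda=\lceil2C_G\,c\log(2NB)\rceil$ and $T=2K\Lambda$. We assume that $n>T^{D(D+1)}$ and derive a contradiction.

\smallskip\noindent\emph{A tree of shields.}
Define
\[k_h=(1+K\Lambda)^h,\qquad r_h=\Lambda k_h,\qquad m_D=1,\qquad m_h=2Kr_h^2\,m_{h+1}\quad(0\le h<D).\]
Since $k_h\le T^h$, we have $2Kr_h^2\le T^{2h+2}$, and so $m_0\le T^{D(D+1)}<n$.

We build an ordered tree of height $D$. A node $t$ at depth $h$ carries a $k_h$-shield $Z^t$ and a set $I_t\subseteq Z^t_0$ of $m_h$ input vertices. The root carries the $1$-shield all of whose terms are $V\setminus\{o\}$, and any $m_0$ inputs other than $o$. As $k_{h+1}=k_h+r_hK$, Proposition~\ref{p:split} provides $r_h$ children for each node at depth $h<D$, where inputs are ordered by their position in the word. By induction, the sets $Z^t_D$ of the nodes at any one depth are pairwise disjoint. Each leaf carries a single input, with which we identify it, and the leaves appear in the order of the word. From now on, all other inputs hold the identity of $G$.

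\smallskip\noindent\emph{Substitutions.}
A \emph{substitution} at a node $t$ is a family $(x_{t,g})_{g\in G}$, where $x_{t,g}$ assigns elements of $G$ to the leaves below $t$, with product $g$ from left to right. Given substitutions at all nodes of height $\ell$, that is, of depth $D-\ell$, each choice of one element $g_t\in G$ per node determines an input word. We claim that the substitutions can be chosen so that, on these words,
\begin{itemize}
\item[$(*_\ell)$] the state $s_\ell(v)$ is a function of $g_t$ alone if $v\in Z^t_\ell$ for a node $t$ of height $\ell$, and it is constant if there is no such node.
\end{itemize}
For $\ell=0$, we let $x_{t,g}$ assign $g$ to the leaf $t$.

Suppose that $(*_\ell)$ holds, with $\ell<D$. Let $p$ be a node of height $\ell+1$ and depth $h$. For $a\in[c]$ and $v\in V$, put
\[\sigma_{p,a,v}=\sum_{u\in Z^p_\ell}E_a(v,u)\,\mu_\ell(u).\]
The set $Z^p_\ell$ contains $Z^t_\ell$ when $t$ is a child of $p$, and is disjoint from it for the other nodes $t$ of height $\ell$. By $(*_\ell)$, each term of $\sigma_{p,a,v}$ is therefore constant or a function of a single $g_t$, with $t$ a child of $p$.

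For each $a$, choose at most $k_h$ rows $v$ that span the row space of $E_a[V\setminus Z^p_{\ell+1},Z^p_\ell]$. Let $F$ be the vector of the corresponding sums $\sigma_{p,a,v}$, over all $a$. Absorbing the constant terms, we may write $F=\sum_t f_t(g_t)$, where $t$ ranges over the $r_h$ children of $p$. The coordinates of $F$ are integers between $0$ and $NB$. So $F$ takes at most $S=(2NB)^{ck_h}$ values, and $r_h=\Lambda k_h\ge C_G\log(2S)$.

By Lemma~\ref{l:sums}, for each $g\in G$ we can choose a tuple $(g_t)_t$ with product $g$, in such a way that $F$ has the same value on all the chosen tuples. We let $x_{p,g}$ be the union of the corresponding assignments $x_{t,g_t}$. This defines a substitution at $p$. For $v\notin Z^p_{\ell+1}$, the sum $\sigma_{p,a,v}$ is a fixed linear combination of the coordinates of $F$, and so it does not depend on $g$.

We do this for every node $p$ of height $\ell+1$. The resulting words are among those of the previous stage, so $(*_\ell)$ still applies to them. The sum received by $v$ along $E_a$ is $\sum_p\sigma_{p,a,v}$ plus the contribution of the vertices outside all the sets $Z^p_\ell$, which is constant. The term $\sigma_{p,a,v}$ depends only on $g_p$, and it is constant unless $v\in Z^p_{\ell+1}$. Likewise, $s_\ell(v)$ depends only on $g_p$ if $v\in Z^p_{\ell+1}$, and it is constant if $v$ lies in none of these sets. As the sets $Z^p_{\ell+1}$ are disjoint, $(*_{\ell+1})$ follows.

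\smallskip
At height $D$ the only node is the root, whose shield avoids $o$. By $(*_D)$, the state $s_D(o)$ is the same on a family of words whose products exhaust $G$. This is the desired contradiction.
\end{proof}

\begin{corollary}\label{c:regular}
Let $L\subseteq A^*$ be a non-solvable regular language, let $\lambda$ be as in Lemma~\ref{l:words}, and let $D\ge1$. Put $\delta=1/\big(2(D+\lambda+2)^3\big)$. For infinitely many $n$, no network of depth $D$ whose wiring includes the input successor recognizes $L\cap A^n$ with
\[c\le n^\delta,\qquad d\le n^\delta,\qquad NB\le2^{n^\delta}.\]
\end{corollary}
\begin{proof}
Take $n=|xy|+\lambda m$, with the notation of Lemma~\ref{l:words}. Given such a network, we build one over $G$ on the same wiring. Its $m$ inputs are the first vertices of the $m$ blocks of length $\lambda$ between $x$ and $y$. During $\lambda$ preliminary rounds, each block passes its element $g_i$ along the input successor. The original network is then run on $xu_{g_1}\cdots u_{g_m}y$.

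The new network has depth $D'=D+\lambda$ and message bound $\max(B,|G|)$. Theorem~\ref{t:main} gives $m=O(n^{\delta(2D'+4)D'(D'+1)})$. The exponent is less than one, so $n$ is bounded.
\end{proof}

\section{The regular languages of circuits}\label{s:circuits}

We now complement the lower bound with a construction for solvable languages. It uses dyadic intervals, as is customary for prefix computations (see~\cite{CFL85}).

\begin{theorem}\label{t:circuits}
For a regular language $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is solvable;
\item $L$ has constant-depth circuits with Boolean and modular gates, size $O(n\log n)$, and twin-width $O(\log n)$;
\item $L$ has constant-depth circuits with arbitrary symmetric gates, size $2^{n^{o(1)}}$, and twin-width $n^{o(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly $(b)$ implies $(c)$. By Lemma~\ref{l:width}$(a)$ and Corollary~\ref{c:regular}, $(c)$ implies $(a)$.

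Assume $(a)$, and fix a cascade recognizing $L$. We compute, one automaton after the other, the state reached before each position $i$. For a counter, we write each increment in unary and apply modular gates to all the earlier positions.

For a flip-flop, call the initial state $0$ and the other state $1$. For $0\le j\le\lceil\log n\rceil$, cut $[n]$ into consecutive \emph{$j$-blocks} of length $2^j$, the last one possibly shorter. Let $\nu(i,i')$ be the least $j$ such that $i$ and $i'$ share a $j$-block. We use the following gates:
\begin{itemize}
\item $\alpha(i,j)$ says that there is no reset before $i$ in its $j$-block;
\item $\beta(i,j)$ says that $i$ resets to $1$ and there is no reset after $i$ in its $j$-block;
\item $\gamma(i,j)$ is the disjunction of the $\beta(i',j)$ with $i'<i$ and $\nu(i,i')=j+1$.
\end{itemize}
The state before $i$ is $\bigvee_j(\alpha(i,j)\wedge\gamma(i,j))$. Indeed, if $i'$ is the last reset before $i$, only the term with $j+1=\nu(i,i')$ can be true, and it is true exactly when $i'$ resets to $1$. Acceptance is a Boolean function of the states before position $n$ and of the last letter.

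Every node of this circuit has a position and one of $q=O(\log n)$ labels, recording its role and its index $j$. The presence of a wire between two nodes is determined by their labels, the relative order of their positions $i,i'$, and $\nu(i,i')$. We merge nodes with equal labels along the dyadic tree, treating one pair of sibling blocks at a time. Parts lying in disjoint blocks are homogeneous for the wires, and the input successor adds at most two exceptions per part. The last $q$ parts are merged arbitrarily. Thus the twin-width is at most $2q+2$.
\end{proof}

For each depth, Corollary~\ref{c:regular} excludes twin-width $n^\delta$ for some $\delta>0$. The self-reduction of Allender and Kouck\'y~\cite{AK10} shows what it would take to make $\delta$ independent of the depth.

\begin{proposition}
We have $\TC\ne\NC$ if and only if there is $\varepsilon>0$ such that the word problem of $A_5$ has no threshold circuits of constant depth, polynomial size and twin-width $O(n^\varepsilon)$.
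\end{proposition}
\begin{proof}
If $\TC\neq\NC$, the word problem is not in $\TC$ at all~\cite{Bar89}. Otherwise, there is $e$ such that the product of at most $t$ elements is computed by threshold circuits of constant depth and size $s=O(t^e)$. Fix $j$, put $t=\lceil n^{1/j}\rceil$, and arrange such circuits in a $t$-ary tree of height $j$. The result has constant depth and polynomial size.

List the subcircuits in post-order, each bottom one together with its input nodes in increasing order. Merge the nodes one by one into a single growing part. This part is adjacent only to nodes of the current subcircuit and of its ancestors, and to the next input. So the twin-width is at most $js+1=O(n^{e/j})$, and $j$ is arbitrary.
\end{proof}

\section{Applications to logic on words}\label{s:logic}

We first translate formulas into networks, and then classify hereditary classes of built-in graphs.

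\subsection{Predicates of small width}

The translation treats the types of the inner formulas as letters for the next layer of quantifiers. This is the substitution principle of~\cite{TT07}, formulated for arbitrary quantifiers in~\cite{BG21}. We allow the letters to occupy only some of the positions, no letter predicate being true at the others.

\begin{lemma}\label{l:logic}
Let $\phi$ be a sentence of $\Count$ of quantifier depth $D$. Interpret its numerical predicates on $N$ positions, with the binary ones among $c$ relations of width $d$, and choose $n$ positions to carry the letters. Then $\phi$ is evaluated by a network of depth $D$ and message bound $(N+1)^{O(1)}$. Its wiring extends the given one by $O(1)$ relations and has width at most $(d+1)^{2c}$. The constants depend only on $\phi$ and $c$.
\end{lemma}
\begin{proof}
Let $s_\ell(v)$ be the set of subformulas with at most one free variable and quantifier depth at most $\ell$ that hold at $v$. Number the finitely many possible states, and let a vertex in the $j$-th state emit $(N+1)^j$. Add one relation for each complete description of a pair $(x,y)$ in terms of equality and the $c$ given relations. Lemma~\ref{l:width}$(c)$ bounds the width.

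From the sum along such a relation, $v$ recovers how many of the vertices related to it are in each state. In a quantified subformula of depth $\ell+1$, the arguments of the quantifier are Boolean combinations of binary atoms and of subformulas of depth at most $\ell$ with at most one free variable. Hence these numbers, together with $s_\ell(v)$, determine $s_{\ell+1}(v)$.
\end{proof}

Together with Corollary~\ref{c:regular}, this yields the following.

\begin{theorem}\label{t:logic}
Let $\mathcal N$ be a finite set of binary numerical predicates, including the successor, whose wiring on $[n]$ has width $n^{o(1)}$. Every regular language definable in $\Count$ from $\mathcal N$ and arbitrary monadic predicates is solvable.
\end{theorem}

\subsection{Hereditary classes of built-in graphs}

To obtain circuits of polynomial size from two-variable formulas, we allow polynomial padding.

\begin{definition}
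Let $\cC$ be a class of ordered graphs. A language $L$ belongs to $\TC[\cC]$ if there is a sentence $\phi$ of $\Maj$, using the order, the successor, an edge predicate and monadic predicates, with the following property. For each $n\ge1$ there are a graph in $\cC$ with $n^{O(1)}$ vertices, an interpretation of the monadic predicates, and vertices $v_1<\dots<v_n$, such that a word $w$ of length $n$ belongs to $L$ if and only if $\phi$ holds when each ${\sf P}_a$ is interpreted as $\{v_i\mid w_i=a\}$.
\end{definition}

\begin{theorem}\label{t:dichotomy}
Let $\cC$ be a hereditary class of ordered graphs.
\begin{enumerate}
\item If $\cC$ has bounded twin-width, then every regular language in $\TC[\cC]$ is solvable. In particular, $\NC\not\subseteq\TC[\cC]$.
\item Otherwise, $\TC[\cC]=\TC$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $(a)$, Lemma~\ref{l:width}$(a)$ shows that the width remains bounded when we add the successor and the input successor. We conclude by Lemma~\ref{l:logic} and Corollary~\ref{c:regular}.

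For $(b)$, the inclusion $\TC[\cC]\subseteq\TC$ is the usual translation of quantifiers into gates. For the converse, we simulate a threshold circuit of constant depth in a graph given by Theorem~\ref{t:patterns}. Call its two intervals $U$ and $U'$, and divide each into consecutive pairs of vertices, called \emph{cells}. Monadic predicates mark the intervals, the first vertex of each cell, and the finitely many roles assigned to cells below.

A \emph{register} is a formula with one free variable whose value is constant on each cell. From given registers, fixed formulas produce new ones by Boolean operations and by reading an adjacent cell. They can also compute the parity of the number of earlier cells at which a register is true, or compare these numbers for two registers. For this, they count only first vertices.

\smallskip\noindent\emph{Links.}
Given any permutation $\tau$ of the cell indices, we \emph{match} the $j$-th cell of $U'$ with the $\tau(j)$-th cell of $U$, and we choose
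\[\sigma(2j-1)=2\tau(j)-1,\qquad \sigma(2j)=2\tau(j).\]
In each cell, one of the two vertices has an odd number of neighbours in the matched cell, and an even number in every other cell of the opposite interval. If $R$ is $=$ or $\ne$, both vertices do. If $R$ is $\le$, we take the second vertex in $U$ and the first in $U'$, and if $R$ is $\ge$ we do the opposite. A parity quantifier therefore lets every cell read a register at its matched cell.

Now let us prescribe disjoint ordered pairs of cells of $U$, called \emph{links}. We match the two cells of each link with consecutive cells of $U'$. A fixed formula then copies a register from the source of every link to its target, by going to $U'$, moving one cell, and coming back.

\smallskip\noindent\emph{Layout.}
Each node of the circuit receives a segment of $U$, the input nodes being placed in order. If the node has $t$ incoming and $f$ outgoing wires, its segment consists of, from left to right,
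\[t\text{ entries},\quad\text{a home},\quad\text{an echo},\quad 2f\text{ exits},\quad\text{a stop},\quad t\text{ mirrors},\]
each of these being one cell. We link each echo to the stop of its segment. For each wire from $u$ to $v$, we link one exit of $u$ to an entry of $v$, and another exit of $u$ to a mirror of $v$, using each cell once. The graph has polynomial size. The letters are placed at the first vertices of the homes of the input nodes.

Suppose that a register holds a bit $b_u$ at the home of each node $u$. We copy it to the echo, and from there to the stop. At an exit of $u$, the number of earlier homes and stops holding $1$ has parity $b_u$, since each earlier segment contributes $0$ or $2$. Following the links, we obtain $b_u$ at the entry and at the mirror of each wire leaving $u$. Doing this for each letter predicate lets every literal read its letter and compute its value.

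Finally, consider a gate with $t$ incoming wires and threshold $\theta$, where we may assume $0\le\theta\le t$. At its home, count the earlier cells that are entries holding $1$ or mirrors holding $0$. Each earlier segment contributes its number of incoming wires, and the gate's own segment contributes its number of true inputs. Let a monadic predicate mark $\theta$ entries and $t-\theta$ mirrors in each segment, taking $\theta=0$ for the other nodes. The gate is true exactly when our count is at least the number of earlier marked cells.

Repeating this step as many times as the depth of the circuit evaluates all the gates. An existential quantifier then reads the home of the output gate. The resulting sentence does not depend on $n$.
\end{proof}

\section{Examples}\label{s:examples}

We conclude by applying Theorem~\ref{t:logic} to concrete predicates. A relation on $[n]$ is \emph{monotone} if it, or its complement, has the form $\{(x,y)\mid y\le f(x)\}$, where $f\colon[n]\to\{0,\dots,n\}$ is non-decreasing or non-increasing. The converse of a monotone relation is monotone. The next proof follows the greedy merging of Guillemot and Marx~\cite{GM14}.

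\begin{lemma}\label{l:monotone}
A wiring on $[n]$ with $c$ monotone relations has twin-width at most $18c$.
\end{lemma}
\begin{proof}
Consider the $2c$ matrices of the relations and their converses. A partition of $[n]$ into $p$ intervals divides each matrix into $p\times p$ zones. By monotonicity, either every diagonal or every antidiagonal of zones contains at most one non-constant zone. So each matrix has fewer than $2p$ non-constant zones.

Say that $v$ \emph{splits} $X$ if row $v$ of one of the matrices is non-constant on $X$. We maintain a partition into intervals such that the vertices splitting any given part lie in at most $16c$ parts. This holds for singletons. To find the next merge, pair off consecutive parts. This gives $p$ intervals, at least $p/2$ of which are pairs. There are fewer than $4cp$ non-constant zones in all, so some pair is the column interval of at most $8c$ of them. The vertices splitting its union lie in at most $16c$ current parts, and merging this pair preserves the invariant.

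Now let $X$ be a part and fix $x\in X$. If a part $Y$ contains no vertex splitting $X$ and is not homogeneous with $X$, then column $x$ of some matrix is non-constant on $Y$. A column changes value at most once, so there are at most $2c$ such parts $Y$.
\end{proof}

Monotone predicates include the order, $y\le x^2$, $y\le2^x$, $xy\le n$, and all linear inequalities in $x$, $y$ and $n$. By quantifier elimination, every binary predicate definable in Presburger arithmetic, with $n$ as a parameter, is a Boolean combination of monotone and monadic predicates. This covers the successor and all the regular binary predicates.

The predicate $\BIT(x,y)$ says that the $y$-th binary digit of $x$ is $1$. Its matrix has at most $1+\log n$ non-zero columns. By Lemmas~\ref{l:monotone} and~\ref{l:width}, any finite set of the above predicates, together with $\BIT$, can be expressed from monadic predicates and a wiring of width $(\log n)^{O(1)}$ that includes the successor. Theorem~\ref{t:logic} thus gives our extension of~\cite{BKR09}.

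\begin{corollary}\label{c:examples}
No non-solvable regular language is definable in two-variable logic with arbitrary counting quantifiers, arbitrary monadic predicates, arbitrary monotone binary predicates, the binary Presburger predicates, and $\BIT$. In particular, the word problem of $A_5$ is not in $\Maj[<,\BIT]$.
\end{corollary}

\end{document}
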